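\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Connectedness at infinity]{Connectedness at infinity of K\"ahler manifolds under a spectral Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Li--Wang and Munteanu, a complete K\"ahler manifold of dimension $m\ge2$ with $\Ric\ge-2(m+1)$ and $\lambda_1=m^2$ either has one end or is a cylinder with an explicit metric. We obtain the same rigidity with no global curvature bound. It suffices that the operator $-\frac{2(m+1)}{m^2}\Delta+\Ric$ be nonnegative and that one asymptotic inequality hold between an end and its complement. This settles the case of a weighted Poincar\'e inequality whose weight has a limit at infinity. For any smaller coefficient, two ends force an isometric splitting. Examples show that the constants are optimal, and that without the asymptotic inequality there can be any finite number of ends.
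\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The aim of this paper is to determine how far the hypotheses in the theorem of Li and Wang on ends of K\"ahler manifolds can be relaxed. Throughout, $M^m$ is a complete connected K\"ahler manifold of complex dimension $m\ge2$, and $\lambda_1$ denotes the bottom of the Dirichlet spectrum. The holomorphic bisectional curvature $BK_M$ is normalized so that $BK_M\ge-1$ implies $\Ric_M\ge-2(m+1)$, with equality in both for $\mathbb{CH}^m$.

For $\kappa\ge0$, let us call $M$ a \emph{$\kappa$-cylinder} if $\Ric_M\ge-2(m+1)\kappa^2$ and $M=\mathbb R\times N$, with $N$ compact and
\begin{equation}\label{cyl}
ds_M^2=dt^2+e^{4\kappa t}\eta^2+e^{2\kappa t}(ds_N^2-\eta^2).
\end{equation}
Here $\eta$ is the unit $1$-form on $N=\{t=0\}$ dual to $J\partial_t$. A $0$-cylinder is a Riemannian product. Li and Wang showed in \cite{LW1} that $BK_M\ge-1$ implies $\lambda_1(M)\le m^2$. The main theorem of \cite{LW3} says that in the case of equality $M$ is either connected at infinity or a $1$-cylinder. Munteanu \cite{M2} proved both results under the weaker assumption $\Ric_M\ge-2(m+1)$. See \cite{CC} for a recent survey.

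Let $\ric(x)$ be the least eigenvalue of the Ricci tensor at $x$. We say that $M$ has property $(\cS_\gamma)$ if
\[
\int_M\big(\gamma|\nabla\phi|^2+\ric\,\phi^2\big)\ge0\qquad\text{for all }\phi\in C_c^\infty(M).
\]
The two hypotheses of Munteanu's theorem together imply $(\cS_{\gamma_m})$, where
\[
\gamma_m=\frac{2(m+1)}{m^2}.
\]
Our main result is that this consequence is the only global assumption needed. For an open set $E$ we put $\lambda_e(E)=\sup_K\lambda_1(E\setminus K)$, with $K$ ranging over compact sets. We write $B(R)$ for the ball of radius $R$ about a fixed point.

\begin{main}\label{A}
Let $M^m$ have property $(\cS_{\gamma_m})$. Let $F$ be an end whose complement $E=M\setminus\overline F$ has infinite volume, and let $\kappa\ge0$ satisfy $\lambda_e(E)\ge m^2\kappa^2$. Suppose that either
\begin{enumerate}
\item[(a)] $\displaystyle\liminf_{x\to\infty,\ x\in F}\ric(x)\ge-2(m+1)\kappa^2$; or
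\item[(b)] $\displaystyle\limsup_{R\to\infty}R^{-1}\log\Vol(F\setminus B(R))\ge-2m\kappa$.
\end{enumerate}
Then $M$ is a $\kappa$-cylinder.
\end{main}

Case (a) with $\kappa=1$ contains the rigidity theorems of Li--Wang and Munteanu. In case (b) there is no pointwise curvature assumption at all. For instance, taking $\kappa=0$ shows that two ends of infinite volume force a product.

Li and Wang also considered in \cite{LW3}, following \cite{LW2}, manifolds with a weighted Poincar\'e inequality
\begin{equation}\label{wp}
\int_M\rho\,\phi^2\le\int_M|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty(M).
\end{equation}
They assumed that $\rho\,ds_M^2$ is complete, that $\rho\to0$ at infinity, and that $BK_M\ge-\rho/m^2$, the last being needed only for orthogonal directions. They concluded that $M$ has at most two ends if $m\ge3$ and at most four if $m=2$. Munteanu \cite{M1} lowered the bound from two to one. The case where $\rho$ does not tend to zero was left open in \cite{LW3}, where it was also suggested that examples with $\rho\to\infty$ should be hard to find. The next theorem treats every weight that has a limit.

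\begin{main}\label{B}
Let $M^m$ satisfy \eqref{wp} with a continuous weight $\rho\ge0$, $\rho\not\equiv0$, and let $\Ric_M\ge-\gamma_m\rho$. Suppose that $\rho$ tends to a limit $\rho_\infty\in[0,\infty]$ at infinity. Then $\rho_\infty<\infty$, and either
\begin{enumerate}
\item $M$ is connected at infinity; or
\item $\rho$ is a positive constant $m^2\kappa^2$ and $M$ is a $\kappa$-cylinder.
\end{enumerate}
\end{main}

Below the coefficient $\gamma_m$ no condition at infinity is required.

\begin{main}\label{C}
Let $M^m$ have property $(\cS_\gamma)$ for some $\gamma<\gamma_m$. If $M$ has more than one end, then it is a Riemannian product $\mathbb R\times N$, with $N$ compact and $\Ric_N\ge0$.
\end{main}

For Riemannian manifolds of real dimension $n$, this splitting holds in the sharp range $\gamma<4/(n-1)$, by Antonelli--Pozzetta--Xu \cite{APX} and Catino--Mari--Mastrolia--Roncoroni \cite{CMMR}. The endpoint $4/(n-1)$ was studied recently in \cite{SWZ} and \cite{MP}. Since $\gamma_m>4/(2m-1)$, the K\"ahler range is strictly larger, and those results do not reach the setting of Theorem \ref{A}.

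One would most like to have Theorem \ref{B} with no assumption on $\rho$ at infinity. That statement is false, even under the bisectional curvature bound.

\begin{main}\label{D}
Let $m\ge2$.
\begin{enumerate}
\item For any $0\le\kappa_0<\kappa_1$ there is a complete K\"ahler metric on $\mathbb R\times S^{2m-1}$ satisfying \eqref{wp} and $BK_M\ge-\rho/m^2$, with $m^2\kappa_0^2\le\rho\le m^2\kappa_1^2$. One end is the exterior of a ball in the space form of holomorphic sectional curvature $-4\kappa_0^2$. The other is the finite volume end of a $\kappa_1$-cylinder.
\item For any $n\ge1$ there is a complete K\"ahler manifold $M^m$ with $n+1$ ends satisfying \eqref{wp} and $\Ric_M\ge-\gamma_m\rho$ for a bounded weight $\rho\ge m^2$.
\item Theorem \ref{A} fails if $\gamma_m$ is replaced by any larger number.
\end{enumerate}
\end{main}

Part (1) shows that the right hand sides of (a) and (b) cannot be lowered. The $1$-cylinders show that Theorem \ref{C} fails at $\gamma_m$. We do not know whether, for $F$ of finite volume, (a) and (b) may be replaced by $\lambda_e(F)\le m^2\kappa^2$.

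The idea of exploiting the K\"ahler condition through integration by parts, in place of Laplacian comparison, is due to Munteanu \cite{M2}. His proof uses the harmonic functions of Li--Tam \cite{LT} and the Cheng--Yau gradient estimate, which is not available here. We work instead with solutions of $\Delta f=h|\nabla f|$ with a source and a sink. Equations of this type were used in comparison geometry by Hirsch--Kazaras--Khuri--Zhang \cite{HKKZ}.

In \S1 we prove a Bochner inequality for vector fields and identify its equality case. Theorems \ref{A}, \ref{B} and \ref{C} are proved in \S2, \S3 and \S4 respectively. The examples are constructed in \S5. For the standard elliptic theory used below we refer to \cite[Chapters 3, 8, 9, 11]{GT}.

\section{A Bochner inequality for vector fields}

The letter $C$ denotes constants depending only on $m$. For an endomorphism $L$ of a real tangent space, set
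\[
\Lambda(L)=\tr(L^2)-(\tr L)^2,\qquad \cN(L)=\frac{m+1}m\Lambda(L)-\frac1m\Lambda(JL).
\]
For a vector field $X\in W^{1,2}_{loc}$ we regard $\nabla X$ as the endomorphism $V\mapsto\nabla_VX$ and define
\[
\cL(X)=\cN(\nabla X)-\gamma_m|\nabla|X||^2 .
\]
For smooth $X$ one has the classical formula
\[
\dv\big(\nabla_XX-(\dv X)X\big)=\Ric(X,X)+\Lambda(\nabla X).
\]
Apply it to both $X$ and $JX$. Since $\nabla J=0$ and $\Ric(JX,JX)=\Ric(X,X)$, we obtain
\begin{equation}\label{yano}
\int_M\cL(X)\le-Q(|X|),\qquad Q(v):=\int_M\big(\gamma_m|\nabla v|^2+\ric\,v^2\big),
\end{equation}
for compactly supported $X\in W^{1,2}$. If $M$ has property $(\cS_{\gamma_m})$, then completeness and a cut-off give
\begin{equation}\label{neg}
\int_M\cL(X)\le0\qquad\text{for all }X\in W^{1,2}(M).
\end{equation}

We need two pointwise lower bounds for $\cL$. For a symmetric endomorphism $B$, let $B^+$ and $B^-$ be the parts that commute and anticommute with $J$. Then $\tr(JB)=0$ and $\tr((JB)^2)=|B^-|^2-|B^+|^2$.

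\begin{lemma}\label{rough}
Almost everywhere,
\[
\cL(X)\ge\tfrac1{32}|\nabla X|^2-C\big((\dv X)^2+|dX^\flat|^2\big).
\]
\end{lemma}

\begin{proof}
Let $B$ be symmetric and trace free, and let $e$ be a unit vector. Then $\cN(B)=\frac{m+2}m|B^+|^2+|B^-|^2$. The eigenvalues of $B^+$ are double and sum to zero, so $|B^+e|^2\le\frac{m-1}{2m}|B^+|^2$. Those of $B^-$ occur in opposite pairs, so $|B^-e|^2\le\frac12|B^-|^2$. By the Schwarz inequality,
\[
\gamma_m|Be|^2\le\gamma_m\Big(\frac{m-1}{2(m+2)}+\frac12\Big)\cN(B)=\frac{(m+1)(2m+1)}{m^2(m+2)}\,\cN(B)\le\frac{15}{16}\,\cN(B).
\]
Hence the quadratic form $L\mapsto\cN(L)-\gamma_m|L^*e|^2$ is at least $|L|^2/16$ on symmetric trace free $L$. For general $L$, the cross terms with the trace and the skew part are absorbed by Young's inequality. Finally, $\nabla|X|=(\nabla X)^*(X/|X|)$ where $X\ne0$, and $\nabla|X|=0$ almost everywhere on $\{X=0\}$.
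\end{proof}

Fix $p>2m$. Let $f\in W^{2,p}_{loc}$ and $w=|\nabla f|$. On $\{w>0\}$ put $e_1=\nabla f/w$ and $e_2=Je_1$, and let $\cH$ be the orthogonal complement of $e_1,e_2$. By the symmetry of $\nabla^2f$, the endomorphism $S=\nabla e_1$ has the form
\[
Se_1=ce_2+b_1,\qquad Se_2=ye_2+b_2,\qquad SV=\la b_2,V\ra e_2+AV\quad(V\in\cH),
\]
where $b_1,b_2\in\cH$ and $A$ is symmetric on $\cH$. Write $A=x\,\mathrm{Id}+A_0$ with $A_0$ trace free, and $y=2x+z$. Then $H:=\tr S=2mx+z$, and
\begin{equation}\label{logw}
\nabla\log w=\xi^0+\frac{\Delta f}we_1,\qquad \xi^0:=-He_1+ce_2+b_1.
\end{equation}
Define
\[
D^2=z^2+c^2+|b_1|^2+|b_2|^2+|A_0|^2,\qquad c_m=1-\frac2{m^2}>0.
\]

\begin{lemma}\label{sharp}
Let $X=ue_1$, where $u\in W^{1,p}_{loc}$ is positive on an open subset of $\{w>0\}$. Put
\[
\xi=\nabla\log u^2,\qquad \zeta=\nabla\log\frac{u^2}w+\frac{\Delta f}we_1,
\]
and let $\xi_1,\zeta_1$ be their components along $e_1$. Then, almost everywhere on this set,
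\[
\cL(X)\ge u^2\big(\tfrac12D^2+c_m\xi_1\zeta_1-C|\zeta|^2\big).
\]
Moreover, $\dv(u^2e_1)=u^2\zeta_1$ and $|\nabla X|^2\le Cu^2(D^2+|\xi|^2+|\zeta|^2)$.
\end{lemma}

\begin{proof}
By \eqref{logw} we have $\xi=\xi^0+\zeta$, so $H=\zeta_1-\xi_1$. Also $u^{-1}\nabla X=S+\frac12\la\xi,\cdot\ra e_1$. The last two assertions follow.

From the form of $S$ we find $\tr(JS)=-c$ and
\[
\Lambda(S)=y^2+2|b_2|^2+|A|^2-H^2,\qquad \Lambda(JS)=2\la b_1,Jb_2\ra+|A^-|^2-|A^+|^2.
\]
For any $L$ and $e$ one has $\Lambda(L+\frac12\la\xi,\cdot\ra e)=\Lambda(L)+\la\xi,Le-(\tr L)e\ra$. Using this for $(S,e_1)$ and $(JS,e_2)$ gives
\begin{equation}\label{quad}
u^{-2}\cL(X)=\cN(S)+\la\xi,W\ra-\frac{\gamma_m}4|\xi|^2,
\end{equation}
where
\[
W=-\frac{(m+1)H-y}m\,e_1+ce_2+\frac{m+1}mb_1-\frac1mJb_2.
\]
We first evaluate the right hand side of \eqref{quad} at $\xi=\xi^0$. The terms in $x$ and $z$ are
\[
\frac{m+1}my^2-\frac{yH}m+\frac{(m+2)(2m-2)}mx^2-\frac{m+1}{2m^2}H^2=\Big(1-\frac{\gamma_m}4\Big)z^2.
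\]
The full value is therefore
\begin{multline*}
\Big(1-\frac{\gamma_m}4\Big)(z^2+c^2+|b_1|^2)+\frac{|b_1|^2-3\la b_1,Jb_2\ra+2(m+1)|b_2|^2}m\\
+\frac{m+2}m|A_0^+|^2+|A_0^-|^2.
\end{multline*}
This is at least $\frac58D^2$, because $\gamma_m\le\frac32$ and the second term is at least $|b_2|^2$. Passing from $\xi^0$ to $\xi^0+\zeta$ adds
\[
\big\la\zeta,W-\tfrac{\gamma_m}2\xi^0\big\ra-\tfrac{\gamma_m}4|\zeta|^2.
\]
Since $y=\frac Hm+\frac{m-1}mz$ and $\frac{m+1}m-\frac1{m^2}-\frac{\gamma_m}2=c_m$, we have
\[
\big|W-\tfrac{\gamma_m}2\xi^0+c_mHe_1\big|\le CD.
\]
Now use $-H=\xi_1-\zeta_1$ and Young's inequality.
\end{proof}

The quantity $D$ detects the cylinders.

\begin{lemma}\label{rigid}
Suppose $M$ has property $(\cS_{\gamma_m})$ and more than one end. If there is a nonconstant harmonic function with $D=0$ on $\{w>0\}$, then $x$ is constant and $M$ is a $\kappa$-cylinder with $\kappa=|x|$. Moreover, $\ric\equiv-2(m+1)\kappa^2$, and both ends have $\lambda_e=m^2\kappa^2$.
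\end{lemma}

\begin{proof}
On $\{w>0\}$ we have $S=\operatorname{diag}(0,2x,x,\dots,x)$, so $JS+SJ=2xJ$. This says that $de_2^\flat=2x\,\omega$, where $\omega=\la J\cdot,\cdot\ra$. Hence $dx\wedge\omega=0$, and $x$ is locally constant because $m\ge2$. By \eqref{logw}, $\nabla\log w=-2mx\,e_1$. Thus $\log w$ has bounded gradient on each component of $\{w>0\}$, which forces $w>0$ on all of $M$.

It follows that $e_1=\nabla t$, with $t=-(\log w)/(2mx)$ if $x\neq0$ and $t=f/w$ if $x=0$. The flow of $e_1$ identifies $M$ with $\mathbb R\times N$, and $N$ is compact since $M$ has more than one end. The Lie derivatives along $e_1$ of $e_2^\flat$ and of the metric are $2x\,e_2^\flat$ and $2S$. Integrating, and reversing $t$ if $x<0$, we obtain \eqref{cyl}.

The Bochner formula for $t$ gives $\Ric(e_1,e_1)=-|S|^2=-2(m+1)\kappa^2$. For $v=e^{-m\kappa t}\chi(t)$ with $\chi\in C_c^\infty(\mathbb R)$,
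\begin{equation}\label{crit}
\int_M\big(|\nabla v|^2-m^2\kappa^2v^2\big)=\Vol(N)\int_{\mathbb R}(\chi')^2.
\end{equation}
The right hand side can be made arbitrarily small with $\chi=1$ on any given interval. So $Q(v)\ge0$ forces the nonpositive function $\ric+2(m+1)\kappa^2$ to vanish. Formula \eqref{crit} also gives $\lambda_e\le m^2\kappa^2$ on each end, and the positive eigenfunction $e^{-m\kappa t}$ gives the reverse inequality.
\end{proof}

\section{K\"ahler manifolds with $\gamma=\gamma_m$}

In this section we prove Theorem \ref{A}. We assume that $M$ has property $(\cS_{\gamma_m})$ and that $M\setminus\Sigma=E\sqcup F$, where $E$ and $F$ are open sets with common smooth compact boundary $\Sigma$. This is no restriction in Theorem \ref{A}, since $F$ may be changed in a bounded set. Let $r$ be the distance to $\Sigma$, and let $\nu$ be the unit normal pointing into $F$. By a \emph{density} we mean a bounded nonnegative function with compact support and integral $1$.

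The plan is to build a vector field $X$ for which $\int_E\cL(X)$ and $\int_F\cL(X)$ control $D$, up to two boundary terms which nearly cancel. We start with the underlying function.

\begin{lemma}\label{neumann}
Let $\Omega$ be a bounded connected smooth domain, let $h\in L^\infty(\Omega)$, and let $g_1,g_2$ be densities in $\Omega$. Then there are $\sigma>0$ and $f\in W^{2,p}(\Omega)$, with zero normal derivative on $\partial\Omega$, such that
\[
\Delta f=h|\nabla f|+g_1-\sigma g_2.
\]
\end{lemma}

\begin{proof}
We may write $h|\nabla f|=\la V,\nabla f\ra$ with $V$ bounded. By the strong maximum principle and the Hopf lemma, a function with zero normal derivative is constant if $\Delta f-h|\nabla f|$ does not change sign.

For $f\in C^1(\overline\Omega)$ put $\sigma(f)=1+\int_\Omega h|\nabla f|$. Let $Tf$ be the Neumann solution with mean zero of $\Delta Tf=h|\nabla f|+g_1-\sigma(f)g_2$. The map $T$ is continuous and compact on $C^1(\overline\Omega)$. Suppose that $f_j=s_jTf_j$ with $s_j\in[0,1]$ and $\|f_j\|_{C^1}\to\infty$. Then a subsequence of $f_j/\|f_j\|_{C^1}$ converges in $C^1$ to a nonconstant Neumann solution of $\Delta f-sh|\nabla f|=\text{const}\cdot g_2$, which is impossible. By the Leray--Schauder theorem, $T$ has a fixed point $f$. If $\sigma(f)\le0$, then $f$ is constant, which contradicts the equation.
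\end{proof}

\begin{lemma}\label{global}
Let $0\le\epsilon\le1$, and let $g_1,g_2$ be densities in $E,F$ respectively. There are $\sigma\in[0,1]$ and $f\in W^{2,p}_{loc}(M)$ with $\nabla f\in W^{1,2}(M)$ such that
\begin{gather}
\Delta f=-\epsilon1_Fw+g_1-\sigma g_2,\qquad\int_\Sigma\la\nabla f,\nu\ra=1,\label{eq}\\
\int_Fe^{\alpha r}\big((\epsilon-\alpha)w+\sigma g_2\big)\le1\qquad\text{for }0\le\alpha\le\epsilon.\label{decay}
\end{gather}
For each compact $K$ there are a compact $K'$ and a constant $C_K$, independent of $\epsilon,g_1,g_2$, with
\begin{equation}\label{local}
\sup_Kw\le C_K\big(1+\sup_{K'}(g_1+g_2)\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{neumann} with $h=-\epsilon1_F$ on a large domain $\Omega$. Integrating over $E\cap\Omega$ gives the flux in \eqref{eq}. Testing with the function equal to $1$ on $E$ and to $e^{\alpha r}$ on $F$ gives \eqref{decay} on $\Omega$, and in particular $\sigma\le1$.

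The positive and negative parts of $\Delta f$ both have integral $1$. Testing with the truncation of $f$ between $\min_Kf$ and $\max_Kf$ therefore gives
\begin{equation}\label{energy}
\int_Kw^2\le\osc_Kf\qquad\text{for every compact }K\subset\overline\Omega.
\end{equation}
Since $f$ is subharmonic on $E$ and superharmonic on $F$, the functions $\max_\Sigma f-f$ on $E\cap\Omega$ and $f-\min_\Sigma f$ on $F\cap\Omega$ are nonnegative. Fix a compact neighborhood $K_0$ of $\Sigma$. The Harnack inequality for these two functions yields
\[
\osc_Kf\le C_K(\osc_{K_0}f+G),\qquad G=\sup_{K'}(g_1+g_2),
\]
for a suitable $K'$ and all large $\Omega$. Take for $K$ a connected smooth compact domain containing $K_0$ in its interior. Interior estimates, the Poincar\'e inequality and \eqref{energy} give
\[
\osc_{K_0}f\le C_K\big((\osc_Kf)^{1/2}+G\big).
\]
Hence $\osc_Kf\le C_K(1+G)$, and \eqref{local} follows by interior estimates.

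By the maximum principle, $f$ attains its extrema on the support of $g_1+g_2$. So \eqref{energy} bounds $\int_\Omega w^2$ independently of $\Omega$. Let $\Omega$ exhaust $M$ and take a subsequential limit in $C^1_{loc}$, modulo constants. The limit satisfies \eqref{eq}--\eqref{local}, and $w,\Delta f\in L^2(M)$. Finally, Lemma \ref{rough} and \eqref{neg}, applied to cut-offs of $\nabla f$, give $\nabla^2f\in L^2(M)$.
\end{proof}

We now define the test field. Fix exponents $k\ge k'\ge0$. Let $\theta>0$ be small, with $k\theta\le1$, and let $\delta_0>0$. Put
\[
\tau=\frac\theta{1+\theta},\qquad\epsilon=k\tau,\qquad
\delta=\begin{cases}\delta_0&\text{on }\overline E,\\ \delta_0e^{k'r}&\text{on }F.\end{cases}
\]
With $f$ from Lemma \ref{global}, set
\[
X=\max(w,\delta)^{(\theta-1)/2}\,\nabla f,\qquad u=|X|,\qquad I=\{w>\delta\}.
\]
Both $u$ and $|\nabla X|$ are bounded by a constant times $w+|\nabla^2f|$, so $X\in W^{1,2}(M)$. Writing $g=g_1+\sigma g_2$, we shall measure errors by
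\[
\cE=1_F\,\delta^\theta w+\delta^\theta g+\delta^{\theta-1}g^2.
\]

Constants $C'$ may depend on $M$, $\Sigma$, $k$, $k'$ and the numbers $k_\pm,\lambda$ introduced below, and so may the required smallness of $\theta$. They do not depend on $\theta$, $\delta_0$ or the densities. Constants $C_\theta$ may also depend on $\theta$. In the applications, each density is either fixed at the outset or sent to infinity after all other parameters have been chosen. By \eqref{local} we may therefore assume that $u^2\le w^{1+\theta}$ is bounded on any given compact set, independently of the parameters.

Outside $I$ we have $X=\delta^{(\theta-1)/2}\nabla f$ and $u^2\le\delta^\theta w$. Lemma \ref{rough} gives
\begin{equation}\label{off}
\cL(X)\ge\tfrac1{32}|\nabla u|^2-C'\cE\qquad\text{a.e. on }M\setminus I.
\end{equation}
On $I$ we have $u^2=w^{1+\theta}$. In the notation of Lemma \ref{sharp},
\begin{equation}\label{onI}
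\zeta=\tau\xi+\frac{\Delta f}we_1,\qquad|\xi-\xi_1e_1|\le2D,\qquad u^2(g/w)^2\le\cE.
\end{equation}

Consider also $Y=(w^\theta-\delta^\theta)_+\nabla f$. It equals $u^2e_1-\delta^\theta\nabla f$ on $I$ and vanishes elsewhere. Thus
\[
|\dv Y-1_Iu^2\zeta_1|\le2\cE.
\]
Moreover $|Y|\le u^2$ and $|\dv Y|\le C'(u|\nabla X|+u^2+\delta^\theta g)$, so both are integrable. By completeness,
\begin{equation}\label{flux}
\int_E\dv Y=-\int_F\dv Y=\Phi:=\int_\Sigma\la Y,\nu\ra .
\end{equation}
The number $|\Phi|$ is bounded independently of all parameters. Lemma \ref{sharp} and \eqref{onI} show that, for small $\theta$ and any constant $k_\pm\ge0$,
\begin{equation}\label{on}
\cL(X)-c_mk_\pm\dv Y\ge u^2\big(\tfrac13D^2+c_m(\xi_1-k_\pm)\zeta_1-C\zeta_1^2\big)-C'\cE
\end{equation}
almost everywhere on $I$. We integrate this first over $E$ and then over $F$.

\begin{lemma}\label{lemE}
Suppose that $k_-=0$ or $0<k_-^2<4\lambda_e(E)$. For small $\theta$,
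\[
\int_E\cL(X)\ge\frac14\int_{E\cap I}u^2D^2+c_mk_-\Phi-C'\theta-C_\theta\int_E\cE.
\]
\end{lemma}

\begin{proof}
On $E\cap I$ we have $\zeta_1=\tau\xi_1+g/w$. Since $(\xi_1-k_-)\xi_1\ge\frac12(\xi_1^2-k_-^2)$, Young's inequality gives
\[
c_m(\xi_1-k_-)\zeta_1-C\zeta_1^2\ge\frac{c_m\tau}2\big((1-C\theta)\xi_1^2-(1+C\theta)k_-^2\big)-C_\theta(g/w)^2.
\]
Also $u^2\xi_1^2\ge4|\nabla u|^2-4u^2D^2$ by \eqref{onI}. Hence \eqref{on} yields
\begin{multline*}
\cL(X)-c_mk_-\dv Y\ge\tfrac141_Iu^2D^2\\
+\frac{c_m\tau}2\big(4(1-C\theta)|\nabla u|^2-(1+C\theta)k_-^2u^2\big)-C_\theta\cE
\end{multline*}
on $E\cap I$. By \eqref{off}, the same inequality holds on $E\setminus I$ for small $\theta$. If $k_-=0$, we integrate and use \eqref{flux}.

Otherwise choose $\lambda$ and a compact neighborhood $K$ of $\Sigma$ with $k_-^2/4<\lambda\le\lambda_1(E\setminus K)$. Take smooth functions with $\phi_1^2+\phi_2^2=1$, where $\phi_1=0$ near $K$ and $\phi_2$ has compact support. The identity
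\begin{equation}\label{ims}
|\nabla v|^2=\sum_{i=1}^2\big(|\nabla(\phi_iv)|^2-|\nabla\phi_i|^2v^2\big)
\end{equation}
gives $\int_E|\nabla u|^2\ge\lambda\int_Eu^2-C'$. For small $\theta$, the term with the factor $\tau$ thus has integral at least $-C'\theta$.
\end{proof}

\begin{lemma}\label{lemF}
Let $0<k_+\le k$ and $0\le\lambda<k_+^2/4$, and put $\mu=2c_m\tau(k-k_+)/k_+$. For small $\theta$,
\[
\int_F\cL(X)\ge\frac14\int_{F\cap I}u^2D^2-c_mk_+\Phi-\mu\int_F\big(|\nabla u|^2-\lambda u^2\big)-C_\theta\int_F\cE.
\]
\end{lemma}

\begin{proof}
Write $s=\xi_1-k_+$ and $l=k-k_+\ge0$. Because $\epsilon=k\tau$, we have $\zeta_1=\tau(s-l)-g/w$ on $F\cap I$. For small $\theta$, the term $c_m\tau s^2$ absorbs both $C\tau^2s^2$ and the part in $s^2$ coming from $sg/w$. So
\[
c_ms\zeta_1-C\zeta_1^2\ge-c_m\tau ls-C\tau^2l^2-C_\theta(g/w)^2.
\]
Now $s\le(\xi_1^2-k_+^2)/(2k_+)$ and $u^2\xi_1^2\le4|\nabla u|^2$. Also $C\tau^2l^2\le\mu(k_+^2/4-\lambda)$ for small $\theta$. Hence \eqref{on} yields
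\[
\cL(X)-c_mk_+\dv Y\ge\tfrac141_Iu^2D^2-\mu\big(|\nabla u|^2-\lambda u^2\big)-C_\theta\cE
\]
on $F\cap I$. On $F\setminus I$ this follows from \eqref{off}, since $u^2\le\cE$ there. Integrate and use \eqref{flux}.
\end{proof}

Under hypothesis (b) we will have $\mu=0$. Under hypothesis (a), the next lemma handles the term containing $\mu$.

\begin{lemma}\label{ricci}
Suppose that $\ric\ge-\gamma_m\lambda$ on $F$ outside a compact set. Then there are a compact set $K$ and a constant $C_1$ such that, for all vector fields $Z\in W^{1,2}(M)$,
\[
\int_M\cL(Z)+\gamma_m\int_F\big(|\nabla|Z||^2-\lambda|Z|^2\big)\le C_1\int_K|Z|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $Z$ has compact support. Put $v=|Z|$, and use \eqref{ims} with $\phi_1=1$ on $F$ and $\phi_1=0$ on $E\cap\{r\ge1\}$. Since $Q(\phi_2v)\ge0$, we get
\[
Q(v)\ge\gamma_m\int_F\big(|\nabla v|^2-\lambda v^2\big)-C_1\int_Kv^2.
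\]
Now apply \eqref{yano}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $k_+>2m\kappa$. Choose $0<k_-<2m\kappa$ if $\kappa>0$, and put $k_-=0$ if $\kappa=0$. Fix $\lambda$ with $m^2\kappa^2<\lambda<k_+^2/4$. We next select $0<k''<k'<k$, with $k\ge k_+$, such that
\begin{equation}\label{vol}
\Vol(F\cap\{r>R\})>e^{-k''R}\qquad\text{for a sequence }R\to\infty.
\end{equation}
In case (b), take $2m\kappa<k''<k'<k=k_+$. In case (a), the Ricci curvature is bounded below on $F$. By the Bishop--Gromov theorem, the volumes of consecutive unit balls along a ray from $\Sigma$ into $F$ have bounded ratio. This gives \eqref{vol} for some $k''$ independent of $k_\pm$, and we take $k'=k''+1$ and $k=\max(k_+,k''+2)$.

Add the inequalities of Lemmas \ref{lemE} and \ref{lemF}. In case (b) we have $\mu=0$, and in case (a) we use Lemma \ref{ricci} with $Z=X$. In both cases,
\[
\Big(1-\frac\mu{\gamma_m}\Big)\int_M\cL(X)\ge\frac14\int_Iu^2D^2-c_m(k_+-k_-)\Phi-C'\theta-C_\theta\int_M\cE.
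\]
For small $\theta$ the left hand side is nonpositive by \eqref{neg}. Therefore
\begin{equation}\label{key}
\frac14\int_Iw^{1+\theta}D^2\le c_m(k_+-k_-)|\Phi|+C'\theta+C_\theta\int_M\cE.
\end{equation}

To estimate the last term, take $\theta$ so small that $\theta k'<\epsilon$ and $k''<(1-\theta)k'$. For $R$ as in \eqref{vol}, let $g_2$ be the normalized characteristic function of a compact subset of $F\cap\{r>R\}$ of volume at least $e^{-k''R}$. Since $E$ has infinite volume, we can let $g_1$ be that of a compact subset of $E\cap\{r>R\}$ of volume at least $R$. Then \eqref{decay} with $\alpha=\theta k'$ gives
\[
\int_M\cE\le\delta_0^\theta\Big(2+\frac1{\epsilon-\theta k'}\Big)+\delta_0^{\theta-1}\Big(\frac1R+e^{(k''-(1-\theta)k')R}\Big).
\]
So the right hand side of \eqref{key} can be made arbitrarily small. We first take $k_+-k_-$ small, then $\theta$ small, then $\delta_0$ small, and finally $R$ large.

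We obtain a sequence $f_j$ for which the left hand side of \eqref{key} tends to $0$, while $\theta_j,\epsilon_j,\delta_{0,j}\to0$, $R_j\to\infty$, and the exponents stay bounded. By \eqref{local} and \eqref{eq}, $\Delta f_j\to0$ locally uniformly. After subtracting constants, a subsequence converges in $C^1_{loc}$ and in $W^{2,2}_{loc}$ to a harmonic function $f$. It has flux $1$ through $\Sigma$, so it is not constant. Every compact subset of $\{\nabla f\ne0\}$ lies in $I_j$ for large $j$. Hence $f$ satisfies $D=0$, and by Lemma \ref{rigid} $M$ is a $\kappa'$-cylinder for some $\kappa'\ge0$.

Since $\lambda_e(E)=m^2\kappa'^2$, we have $\kappa'\ge\kappa$. If $\kappa'>0$, then $F$ is the end $t\to-\infty$, because $E$ has infinite volume. There $\ric=-2(m+1)\kappa'^2$, and $\Vol(F\setminus B(R))$ is comparable to $e^{-2m\kappa'R}$. Either of (a) and (b) now gives $\kappa'\le\kappa$.
\end{proof}

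\section{Weight functions with a limit at infinity}

We first rule out the possibility that $\rho\to\infty$. No assumption on the ends is needed for this.

\begin{theorem}\label{finite}
If $M^m$ has infinite volume and property $(\cS_{\gamma_m})$, then $\lambda_e(M)<\infty$.
\end{theorem}

\begin{proof}
Suppose not. Let $F$ be a small ball and $E=M\setminus\overline F$. We use the construction of \S2 with $k=k'=0$ and a fixed density $g_2$. Let $0\le\phi\le1$ be smooth, equal to $1$ on $E$ and to $0$ on the support of $g_2$. Then $f$ is harmonic on $F\cap\{\phi>0\}$. For small $\theta$ we claim that
\[
\cL(\phi X)+\gamma_m|\nabla(\phi u)|^2\ge-Cu^2|\nabla\phi|^2\qquad\text{a.e. on }F.
\]
Outside $I$ this follows from Lemma \ref{rough}. On $I\cap\{\phi>0\}$, apply Lemma \ref{sharp} to $\phi X$, for which $\zeta=\tau\xi+(1-\tau)\nabla\log\phi^2$. The left hand side is at least $\phi^2u^2(\frac{\gamma_m}4|\xi|^2-|\xi||\zeta|-C|\zeta|^2)$, and the claim follows by Young's inequality.

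Since $\overline F$ is compact, Lemma \ref{ricci} applies with $\lambda=0$ and $Z=\phi X$. Together with the claim it gives $\int_E\cL(X)\le C_2$, with $C_2$ independent of the parameters. On the other hand, Lemma \ref{lemE} holds for every $k_->0$, and
\[
\int_E\cE=\delta_0^\theta+\delta_0^{\theta-1}\int_Eg_1^2.
\]
Send $g_1$ to infinity with $\int g_1^2\to0$, then let $\delta_0\to0$, and then let $\theta\to0$. As $w$ is uniformly bounded on $\Sigma$, \eqref{eq} shows that $\Phi\to1$. We obtain $c_mk_-\le C_2$ for every $k_-$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The hypotheses imply $(\cS_{\gamma_m})$. The volume of $M$ is infinite, since otherwise cut-off functions in \eqref{wp} would give $\rho\equiv0$. Also $\lambda_e(E)\ge\rho_\infty$ for every unbounded open set $E$. Hence $\rho_\infty<\infty$ by Theorem \ref{finite}. Write $\rho_\infty=m^2\kappa^2$.

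If $M$ has more than one end, then some end $F$ has a complement of infinite volume, and (a) holds on $F$. By Theorem \ref{A}, $M$ is a $\kappa$-cylinder. Then $\ric\equiv-\gamma_mm^2\kappa^2$, so $\rho\ge m^2\kappa^2$. Inserting the functions of \eqref{crit} into \eqref{wp} gives $\rho\equiv m^2\kappa^2$. In particular $\kappa>0$.
\end{proof}

\section{K\"ahler manifolds with $\gamma<\gamma_m$}

Below $\gamma_m$, Lemma \ref{sharp} controls the whole of $\nabla X$, and a compactly supported test field is enough.

\begin{proof}[Proof of Theorem \ref{C}]
Write $M\setminus\Sigma=E\sqcup F$ as in \S2, with $E$ and $F$ unbounded, and let $K=\{r\le1\}$. For $0<\epsilon<1$, choose densities $g_1$ in $E\cap\{r>2/\epsilon\}$ and $g_2$ in $F\cap\{r>2/\epsilon\}$. Apply Lemma \ref{neumann} with $h=\epsilon(1_E-1_F)$ on a domain $\Omega$ containing their supports and $\{r\le2/\epsilon\}$. Integrating on the two sides of $\Sigma$ gives
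\[
\int_\Sigma\la\nabla f,\nu\ra=1+\epsilon\int_{E\cap\Omega}w=\sigma+\epsilon\int_{F\cap\Omega}w.
\]
Testing the equation on $F$ with $(1-r)_+$ shows that this flux is at most $2\int_Kw$. After multiplying $f$ by a positive constant, we therefore have
\[
\int_Kw=1,\qquad\int_\Omega w\le\frac4\epsilon,\qquad|\Delta f|=\epsilon w\quad\text{on }\{r\le2/\epsilon\}.
\]

Let $\phi=\min(1,(2-\epsilon r)_+)$, let $\delta>0$ be a constant, and set
\[
X=\phi\max(w,\delta)^{-1/2}\,\nabla f.
\]
There are $c_3,C_3>0$, depending only on $m$ and $\gamma$, such that
\[
\cL(X)+(\gamma_m-\gamma)|\nabla|X||^2\ge c_3|\nabla X|^2-C_3\epsilon^2w\qquad\text{a.e. on }\Omega.
\]
On $\{w\le\delta\}$ this follows from Lemma \ref{rough}. On $\{w>\delta,\ \phi>0\}$ it follows from Lemma \ref{sharp}. Indeed, there $u^2=\phi^2w$ and $u^2|\zeta|^2\le9\epsilon^2w$, and the added term is $\frac14(\gamma_m-\gamma)u^2|\xi|^2$.

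By \eqref{yano} and $(\cS_\gamma)$, the left hand side has nonpositive integral. Letting $\delta\to0$, we find that $Z_\epsilon=w^{-1/2}\nabla f$, taken to be $0$ where $w=0$, satisfies
\[
\int_{\{r<1/\epsilon\}}|\nabla Z_\epsilon|^2\le\frac{4C_3}{c_3}\,\epsilon,\qquad\int_K|Z_\epsilon|^2=1.
\]
By the Poincar\'e inequality for $|Z_\epsilon|$ and Rellich's theorem, a subsequence converges in $L^2_{loc}$ as $\epsilon\to0$ to a nonzero parallel field $Z$. The gradients $|Z_\epsilon|Z_\epsilon$ converge in $L^1_{loc}$ to $|Z|Z$, which is therefore the gradient of a function with zero Hessian. Lemma \ref{rigid} applies with $x=0$.
\end{proof}

\section{K\"ahler manifolds with cusps}

We prove Theorem \ref{D} with $U(m)$-invariant metrics, which include the example over the sphere in \cite[\S1]{LW3}. See \cite{WZ} for background on such metrics. Write the round metric of $S^{2m-1}$ as $\eta^2+ds^2_{FS}$, where $\eta$ is dual to the Hopf field $T$. For a positive function $\varphi(a)$ on $(0,\infty)$, the metric
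\begin{equation}\label{ansatz}
ds^2=\varphi^{-1}da^2+a^2\varphi\,\eta^2+a^2ds^2_{FS}
\end{equation}
is K\"ahler, with K\"ahler form $\frac12d(a^2\eta)$. Put
\[
\beta=\frac{\varphi'}{2a},\qquad q=\varphi-a^2\beta,\qquad\text{so that}\quad q'=-a^2\beta'.
\]
Let $t$ be the radial arclength, so that $\dot a=\sqrt\varphi$, and let $V$ be a unit horizontal vector. The curvature tensor is determined by the sectional curvatures
\begin{gather*}
K(\partial_t,J\partial_t)=-\frac{\partial_t^2(a\dot a)}{a\dot a}=-4\beta+\frac{q'}a,\qquad K(\partial_t,V)=-\frac{\ddot a}a=-\beta,\\
K(V,JV)=\frac{4(1-\dot a^2)}{a^2}=-4\beta+\frac{4(1-q)}{a^2}.
\end{gather*}
It is thus the sum of three tensors of constant holomorphic sectional curvature. These have curvature $-4\beta$ on the tangent space, $q'/a$ on the radial complex line, and $4(1-q)/a^2$ on the horizontal space. In particular, the Ricci eigenvalues are
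\begin{equation}\label{eig}
-2(m+1)\beta+\frac{q'}a\qquad\text{and}\qquad-2(m+1)\beta+\frac{2m(1-q)}{a^2}.
\end{equation}
With $\Delta_\cH$ the horizontal Laplacian of the sphere,
\begin{equation}\label{lap}
\Delta=a^{1-2m}\partial_a\big(a^{2m-1}\varphi\,\partial_a\big)+\frac{T^2}{a^2\varphi}+\frac{\Delta_\cH}{a^2},
\end{equation}
and therefore
\begin{equation}\label{super}
-\Delta a^{-m}=\Big(m^2\beta+\frac{m(m-2)q}{a^2}\Big)a^{-m}.
\end{equation}
Recall that \eqref{wp} holds whenever $-\Delta v\ge\rho v$ for some positive function $v$.

\begin{proof}[Proof of Theorem \ref{D}]
(1) Fix a smooth nondecreasing function $q_0(s)$ equal to $0$ on $(0,1]$, to $1-e^{-2/(4-s)}$ on $[2,4)$, and to $1$ on $[4,\infty)$. For $\ell>0$ define
\[
q(a)=q_0(a/\ell),\qquad\beta(a)=\kappa_0^2+\int_a^\infty\frac{q'(s)}{s^2}\,ds,\qquad\varphi=a^2\beta+q.
\]
Then $\varphi'=2a\beta$, in agreement with the notation above. For $a\ge4\ell$ we have $\varphi=1+\kappa_0^2a^2$, which gives the space form. For $a\le\ell$ we have $\varphi=\kappa_1^2a^2$, where $\kappa_1^2=\kappa_0^2+\ell^{-2}\int q_0'(s)s^{-2}ds$. This is the finite volume end of a $\kappa_1$-cylinder, and every $\kappa_1>\kappa_0$ occurs for some $\ell$. The metric is complete. Since $q'\ge0$ and $q\le1$, it has $BK_M\ge-\beta$. By \eqref{super}, the weight $\rho=m^2\beta$ satisfies \eqref{wp}.

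(2) Choose distinct points $p_1,\dots,p_n$ in $\mathbb{CH}^m$ and put $a_i=\sinh d(p_i,\cdot)$. About each $p_i$ the hyperbolic metric is \eqref{ansatz} with $a=a_i$ and $\varphi_0=1+a^2$. For small $\ell$, replace it on each punctured ball $\{0<a_i<4\ell\}$ by the metric of part (1) with $\kappa_0=1$. This gives a complete K\"ahler manifold with $n+1$ ends.

Let $\chi$ be a cut-off function equal to $0$ on $(0,2]$ and to $1$ on $[3,\infty)$. Put $v=\sum_ja_j^{-m}$ outside the balls. In the $i$th ball put
\[
v=a_i^{-m}+\chi(a_i/\ell)\,v_i,\qquad v_i=\sum_{j\ne i}a_j^{-m}.
\]
The function $\rho=-\Delta v/v$ is bounded and satisfies \eqref{wp}. By \eqref{eig} and \eqref{super}, the inequalities $\rho\ge m^2$ and $\ric\ge-\gamma_m\rho$ hold away from the annuli $\{2\ell\le a_i\le4\ell\}$.

On such an annulus, our choice of $q_0$ gives $aq'\ge1-q$. Hence
\begin{equation}\label{slack}
\ric\ge-2(m+1)\beta+\frac{1-q}{a^2},\qquad\frac{1-q}{4a^2}\le\beta-1\le\frac{1-q}{a^2}.
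\end{equation}
It follows that $|\varphi-\varphi_0|+a|\varphi'-\varphi_0'|\le3(1-q)$, while $\varphi\ge q_0(2)>0$. The function $v_i$ and its first two derivatives in polar coordinates are bounded independently of $\ell$, and $-\Delta v_i\ge m^2v_i$ in the hyperbolic metric. Also $1-q\ge1-q_0(3)>0$ wherever the cut-off is not locally equal to $1$. So \eqref{lap} gives
\[
(\Delta+m^2\beta)\big(\chi(a/\ell)\,v_i\big)\le C_4\frac{1-q}{a^2},
\]
with $C_4$ independent of $\ell$. Since $v\ge(4\ell)^{-m}$, this and \eqref{super} imply
\[
\rho\ge m^2\beta-C_4(4\ell)^m\,\frac{1-q}{a^2}.
\]
For small $\ell$, \eqref{slack} now gives $\rho\ge m^2$ and $\ric\ge-\gamma_m\rho$ on the annuli as well.

(3) Let $\gamma>\gamma_m$, and take $\varphi=a^2+s\psi(a)$ with $0\not\equiv\psi\in C_c^\infty(0,\infty)$. For $s=0$ this is a $1$-cylinder. Hence $\lambda_1(M)\ge m^2-O(|s|)$ and $\ric\ge-2(m+1)-O(|s|)$, so $(\cS_\gamma)$ holds for small $s$. The ends are unchanged, so the other hypotheses of Theorem \ref{A} hold with $\kappa=1$. For small $s$, \eqref{eig} gives $\ric=-2(m+1)\beta-a\beta'$. If this were constant, then $\beta-1$ would be a compactly supported multiple of $a^{-2(m+1)}$, which forces $s=0$. Thus $M$ is not a $\kappa$-cylinder for any $\kappa$ when $s\ne0$ is small.
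\end{proof}

\begin{thebibliography}{CMMR}

\bibitem[APX]{APX} G. Antonelli, M. Pozzetta and K. Xu, \emph{A sharp spectral splitting theorem}, arXiv:2412.12707.

\bibitem[CMMR]{CMMR} G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, \emph{Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces}, arXiv:2412.12631.

\bibitem[CC]{CC} Y.-W. L. Cho and Y.-J. Choi, \emph{Bottom of the spectrum of complete noncompact K\"ahler manifolds}, arXiv:2606.18740.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HKKZ]{HKKZ} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, \emph{Rigid comparison geometry for Riemannian bands and open incomplete manifolds}, arXiv:2209.12857.

\bibitem[LT]{LT} P. Li and L.-F. Tam, \emph{Harmonic functions and the structure of complete manifolds}, J. Differential Geom. \textbf{35} (1992), 359--383.

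\bibitem[LW1]{LW1} P. Li and J. Wang, \emph{Comparison theorem for K\"ahler manifolds and positivity of spectrum}, J. Differential Geom. \textbf{69} (2005), 43--74.

\bibitem[LW2]{LW2} P. Li and J. Wang, \emph{Weighted Poincar\'e inequality and rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 921--982.

\bibitem[LW3]{LW3} P. Li and J. Wang, \emph{Connectedness at infinity of complete K\"ahler manifolds and locally symmetric spaces}, arXiv:math/0701865.

\bibitem[MP]{MP} S. Mannella and M. Pozzetta, \emph{Sharp warped product spectral splitting and applications}, arXiv:2612.02254.

\bibitem[M1]{M1} O. Munteanu, \emph{Two results on the weighted Poincar\'e inequality on complete K\"ahler manifolds}, Math. Res. Lett. \textbf{14} (2007).

\bibitem[M2]{M2} O. Munteanu, \emph{A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds}, J. Differential Geom. \textbf{83} (2009), 163--187.

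\bibitem[SWZ]{SWZ} Y. Sun, C. Wang and G. Zhu, \emph{Warped product splitting under spectral Ricci curvature}, arXiv:2611.40893.

\bibitem[WZ]{WZ} H. Wu and F. Zheng, \emph{Examples of positively curved complete K\"ahler manifolds}, Geometry and Analysis, No. 1, International Press, 2011.

\end{thebibliography}

\end{document}
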